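\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bu}{\mathbf{u}}

\title{A Short Proof of Pathwise Optimality\\ under Partial Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker who sees only part of an ergodic dynamical system may have
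no strategy whose time-average loss is almost surely best. A theorem of van
Handel provides such a strategy under a uniform conditional mixing
assumption. We derive this theorem, in its original generality, from
Birkhoff's theorem, a variance bound, and an exchange argument. No martingale
theory is used. The optimal strategy is built from rules of finite memory
that nearly minimize the unconditional expected loss. We also show by example
that, under the same assumptions, minimizing the conditional expected loss at
every step need not be pathwise optimal.
\end{abstract}

\section{Introduction}

Consider a stationary ergodic process $(X,Y)$ of which only $Y$ can be seen.
On day $k$ a forecaster looks at $Y_0,\ldots,Y_k$, announces a decision
$u_k$, and pays $l(u_k,X_{k+1})$. To keep the expected payment small, she can
minimize its conditional expectation each day. But she will live through only
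one realization of the process. Is there a strategy that, in the long run,
almost surely pays no more per day than any given competitor?

When $Y=X$, Algoet \cite{Alg94} showed that the answer is yes under an
integrability condition. In general it is no, as Weissman and Merhav
\cite{WM04} observed. Suppose that $X$ alternates between $0$ and $1$ from a
fair random start, and that nothing is seen. Under quadratic loss, each of
the two alternating forecasts is perfect with probability $1/2$, and no
strategy can keep up with both. Positive results were obtained in \cite{WM04}
for binary $X$, and by Nobel \cite{Nob03} for quadratic loss and additive
noise. The general existence theorem, formulated for an arbitrary ergodic
dynamical system, is due to van Handel \cite[Theorem 2.6]{vH14}. The purpose
of this paper is to give a short and elementary proof of it.

\subsection{The idea of the proof}

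The only earlier proof known to us is the original one
\cite[section 4.1]{vH14}. It obtains a lower bound on the loss from the
strong law for martingale differences. Most of its work then goes into
attaining that bound. One selects a strategy that nearly minimizes the
conditional loss given the available observations, and proves a
supermartingale convergence lemma for these conditional minima following
Neveu \cite{Nev75}. One then deduces $L^1$ convergence for the selected
strategy, modifies the strategy along an almost surely convergent
subsequence, and applies Maker's ergodic theorem.

We avoid this construction by never optimizing conditionally on a finite
window of observations. Instead we minimize a number, the expected loss, over
all decision rules of finite memory. A near-minimizer cannot be improved much
by switching to another rule on an observable event, and this alone
identifies the infimum as the optimal loss (Lemma~\ref{lem:exchange}). Any
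sufficiently fast minimizing sequence then yields an optimal strategy. Both
its optimality and the lower bound follow from one inequality of Fatou type
(Lemma~\ref{lem:fatou}), whose only probabilistic input besides Birkhoff's
theorem is that certain bounded terms are orthogonal when far apart in time.

Several ingredients are borrowed. From \cite{vH14} we keep the approximation
of the loss by truncated conditional expectations, with Birkhoff's theorem
controlling the error, and the idea of playing one rule of finite memory over
each of a succession of time intervals. Comparison with finite-memory
strategies appears already in Algoet and Cover \cite{AC88}. Passing from a
variance bound to a strong law along the squares is Rajchman's argument
\cite{Raj32}; for related laws of large numbers in decision problems with
delayed losses, see Vovk \cite{Vov25}. Applying Birkhoff's theorem to tail
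infima is the standard route to the theorem of Maker \cite{Mak40} and Breiman
\cite{Bre57}. Pasting along events is the usual means of interchanging infima
and expectations, cf.\ Hiai and Umegaki \cite{HU77}. No result from these
works is assumed below.

\subsection{Organization of this paper}

Section~\ref{sec:main} states the theorem and its corollary on the
mean-optimal strategy. It ends with an example that answers a question raised
in \cite{vH14}. Section~\ref{sec:proofs} contains the proofs; that of the
theorem is complete in section~\ref{sec:proofthm}.

\section{Main results}
\label{sec:main}

\subsection{Basic setup and notation}

We work with the same data as \cite{vH14}:
\begin{itemize}
\item an invertible, ergodic, measure-preserving transformation $T$ of a
probability space $(\Omega,\cB,\mathbf{P})$;
\item a $\sigma$-field $\cY\subseteq\cB$, describing what is seen at time zero;
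\item a nonempty measurable space $U$ of decisions;
\item a measurable loss $\ell:U\times\Omega\to\mathbb{R}$ with
$|\ell(u,\omega)|\le\Lambda(\omega)$ for some $\Lambda\in L^1$.
\end{itemize}
Put $\cY_{m,n}=\bigvee_{k=m}^nT^{-k}\cY$, allowing $m=-\infty$, and let
$\UU_{m,n}$ be the set of $\cY_{m,n}$-measurable maps $\Omega\to U$. Elements
of
\[
  \UU_0=\bigcup_{0\le m<\infty}\UU_{-m,0}
\]
will be called \emph{rules}; each uses finitely many observations. For a
measurable $u:\Omega\to U$, write
$\ell_k(u)(\omega)=\ell(u(\omega),T^k\omega)$.

\begin{definition}
A strategy $\bu=(u_k)_{k\ge1}$ is \emph{admissible} if $u_k\in\UU_{0,k}$ for
all $k$. Its time-average loss is
$L_t(\bu)=\frac1t\sum_{k=1}^t\ell_k(u_k)$. An admissible $\bu^\star$ is
\emph{pathwise optimal} if
$\liminf_{t\to\infty}\{L_t(\bu)-L_t(\bu^\star)\}\ge0$ a.s.\ for each
admissible $\bu$.
\end{definition}

Setting $v_k=u_k\circ T^{-k}$ identifies admissible strategies with sequences
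of rules $v_k\in\UU_{-k,0}$, and
\begin{equation}
\label{eq:shift}
  L_t(\bu)=\frac1t\sum_{k=1}^t\ell_0(v_k)\circ T^k .
\end{equation}
Recall that the essential infimum of a family of random variables is the
a.s.\ largest random variable that lies a.s.\ below each member. The
candidate for the optimal loss is
\[
  L^\star=\E\Big[\essinf_{v\in\UU_0}\E[\ell_0(v)|\cY_{-\infty,0}]\Big].
\]

\subsection{Pathwise optimality}

Given a $\sigma$-field $\cX\subseteq\cB$, define
\[
  \cG_n=\cY_{-\infty,0}\vee T^n\cX\quad(n\in\mathbb{Z}),\qquad
  \cG_\infty=\bigcap_{n\ge1}\cG_n,
\]
and abbreviate $\E_nf=\E[f|\cG_n]$ for $n\in\mathbb{Z}\cup\{\infty\}$. One
may think of $\cG_n$ as the observed past together with the hidden history up
to time $-n$.

\begin{theorem}[van Handel {\cite[Theorem 2.6]{vH14}}]
\label{thm:main}
Let $\cX\subseteq\cB$ be a $\sigma$-field with the following properties.
\begin{enumerate}
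\item $\cX\subseteq T^{-1}\cX$.
\item As $n\to\infty$, both
\[
  \alpha_n=\esssup_{v\in\UU_0}|\E_{-n}\ell_0(v)-\ell_0(v)|
  \quad\text{and}\quad
  \beta_n=\esssup_{v\in\UU_0}|\E_n\ell_0(v)-\E_\infty\ell_0(v)|
\]
tend to zero in $L^1$.
\item The random variable $h=\essinf_{v\in\UU_0}\E_\infty\ell_0(v)$ has mean
$L^\star$.
\end{enumerate}
Then some admissible strategy $\bu^\star$ is pathwise optimal and satisfies
$L_t(\bu^\star)\to L^\star$ a.s.
\end{theorem}

Besides basic measure theory, the proof uses only Birkhoff's theorem:
$\frac1t\sum_{k=1}^tg\circ T^k\to\E[g]$ a.s.\ for every $g\in L^1$. This much
is unavoidable, since Birkhoff's theorem is the special case of
Theorem~\ref{thm:main} in which $U$ is a point and $\cX=\cY=\cB$.

\subsection{The mean-optimal strategy}

The forecaster's natural choice is an admissible strategy $\tilde\bu$ with
\begin{equation}
\label{eq:meanopt}
  \E[\ell_k(\tilde u_k)|\cY_{0,k}]\le\E[\ell_k(u)|\cY_{0,k}]+k^{-1}
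  \quad\text{a.s.\ for all }k\ge1,\ u\in\UU_{0,k}.
\end{equation}
This is the \emph{mean-optimal strategy} of \cite{vH14}. It plays no part in
our proof of Theorem~\ref{thm:main}. Nevertheless, our argument also recovers
the following result, on which the applications in \cite{vH14} to finite
decision spaces and to nonlinear filters rest.

\begin{corollary}[{\cite[Corollary 2.11]{vH14}}]
\label{cor:mean}
In addition to the assumptions of Theorem~\ref{thm:main}, let
$\E_\infty\ell_0(v)=\E[\ell_0(v)|\cY_{-\infty,0}]$ for every rule $v$, and let
\[
  \gamma_k=\esssup_{v\in\UU_{-k,0}}
  \big|\E[\ell_0(v)|\cY_{-k,0}]-\E[\ell_0(v)|\cY_{-\infty,0}]\big|
\]
tend to zero a.s. Then every admissible $\tilde\bu$ satisfying
\eqref{eq:meanopt} is pathwise optimal, and $L_t(\tilde\bu)\to L^\star$ a.s.
\end{corollary}

It was left open in \cite[section 2.2]{vH14} whether the mean-optimal
strategy can fail to be pathwise optimal under the assumptions of
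Theorem~\ref{thm:main} alone. It can, even when the conditional loss has a
unique minimizer. Thus the theorem cannot be proved by simply taking
$\bu^\star=\tilde\bu$.

\begin{example}[Conditional minimization can fail]
Let $(Y_k)_{k\in\mathbb{Z}}$ be i.i.d.\ uniform on $[0,1]$, let $T$ be the
shift, and take $\cY=\sigma\{Y_0\}$. Group the blocks of integers
$[2^m,2^{m+1})$, $m\ge0$, into consecutive \emph{stages}, with $2^i$ blocks
in stage $i\ge1$. Assign to the blocks of stage $i$ the $2^i$ closed dyadic
intervals of length $2^{-i}$ that cover $[0,1]$. For an integer $j\ge1$, let
$I_j$ be the interval assigned to its block, $\varepsilon_j$ the length of
$I_j$, and $N_j$ the last integer in its stage. On
$U=\{1,2,\ldots\}\times[0,1]$ define
\[
  \ell_0(j,y)=
  \begin{cases}
    j^{-1}+\varepsilon_j+\one_{I_j}(Y_{-j-N_j}) & \text{if } y=Y_{-j},\\
    3 & \text{otherwise.}
  \end{cases}
\]
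The loss is bounded and $\cY_{-\infty,0}$-measurable, so the assumptions of
Theorem~\ref{thm:main} hold with $\cX=\cY_{-\infty,0}$ and
$\alpha_n=\beta_n=0$. As $\ell\ge0$ and the rule $(j,Y_{-j})$ has mean loss
$j^{-1}+2\varepsilon_j\to0$, we have $L^\star=0$. Hence
$L_t(\bu^\star)\to0$ a.s.

Now consider the conditional loss of $(j,y)$ at time $k$, given $\cY_{0,k}$.
It equals $3$ unless $j\le k$ and $y=Y_{k-j}$. In the latter case it equals
$j^{-1}+2\varepsilon_k$ if $j$ is in the same stage as $k$, because then
$k-j-N_j<0$. If $j$ is in an earlier stage, it is at least
$j^{-1}+\varepsilon_j\ge j^{-1}+2\varepsilon_k$. The unique minimizer is
therefore $\tilde u_k=(k,Y_0)$, and
\[
  \ell_k(\tilde u_k)\ge\one_{I_k}(Y_{-N_k}).
\]
Within a stage $N_k$ is constant and the intervals $I_k$ cover $[0,1]$. So
every stage contains a block throughout which the loss is at least $1$, and
$L_t(\tilde\bu)\ge1/2$ at the end of that block. It follows that
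$\limsup_tL_t(\tilde\bu)\ge1/2$, and $\tilde\bu$ is not pathwise optimal.
\end{example}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proofthm}

The first lemma bounds the long-run loss of any sequence of rules from both
sides.

\begin{lemma}
\label{lem:fatou}
Under Assumptions 1 and 2, let $v_k\in\UU_0$ and $f_k=\ell_0(v_k)$ for
$k\ge1$. Then a.s.
\[
  \E\Big[\liminf_{k\to\infty}\E_\infty f_k\Big]
  \le\liminf_{t\to\infty}\frac1t\sum_{k=1}^tf_k\circ T^k
  \le\limsup_{t\to\infty}\frac1t\sum_{k=1}^tf_k\circ T^k
  \le\E\Big[\limsup_{k\to\infty}\E_\infty f_k\Big].
\]
\end{lemma}

\begin{proof}
The assumptions are unchanged when $\ell$ is replaced by $-\ell$, so we need
only prove the first inequality. Fix $n\ge1$ and put
\[
  \xi_k=(\E_{-n}-\E_n)(f_k\one_{\Lambda\le n}),\qquad
  S_t=\sum_{k=1}^t\xi_k\circ T^k .
\]
By Assumption 1, $T^m\cX$ decreases with $m$. Thus $\xi_k$ is
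$\cG_{-n}$-measurable, $\E_n\xi_k=0$, and $|\xi_k|\le2n$. If $d=k-j\ge2n$,
then $\xi_j\circ T^{-d}$ is measurable with respect to
$T^d\cG_{-n}=\cY_{-\infty,-d}\vee T^{d-n}\cX\subseteq\cG_n$, whence
\[
  \E[(\xi_j\circ T^j)(\xi_k\circ T^k)]=\E[(\xi_j\circ T^{-d})\,\xi_k]=0 .
\]
Consequently $\E[S_t^2]\le4nt\,(2n)^2$. So $\sum_i(S_{i^2}/i^2)^2$ has finite
mean, and $S_{i^2}/i^2\to0$ a.s. As $|S_t-S_{i^2}|\le4ni$ for
$i^2\le t<(i+1)^2$, we obtain $S_t/t\to0$ a.s.

Next, the right side of the identity
\[
  f_k-\E_\infty f_k-\xi_k
  =(f_k-\E_{-n}f_k)+(\E_nf_k-\E_\infty f_k)
   +(\E_{-n}-\E_n)(f_k\one_{\Lambda>n})
\]
is bounded in absolute value by
$R_n=\alpha_n+\beta_n+(\E_{-n}+\E_n)(\Lambda\one_{\Lambda>n})$. For $k\ge n$
we therefore have $f_k\ge\xi_k+g_n$ a.s., where
$g_n=\inf_{j\ge n}\E_\infty f_j-R_n\in L^1$. Birkhoff's theorem for $g_n$
gives
\[
  \liminf_{t\to\infty}\frac1t\sum_{k=1}^tf_k\circ T^k
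  \ge\E\Big[\inf_{j\ge n}\E_\infty f_j\Big]-\E[R_n]\quad\text{a.s.}
\]
Let $n\to\infty$. Then $\E[R_n]\to0$ by Assumption 2 and integrability of
$\Lambda$, and the first term converges to $\E[\liminf_j\E_\infty f_j]$ by
dominated convergence, as $|\E_\infty f_j|\le\E_\infty\Lambda$.
\end{proof}

The second lemma is the exchange argument. It needs none of Assumptions 1--3.

\begin{lemma}
\label{lem:exchange}
$\inf_{v\in\UU_0}\E[\ell_0(v)]=L^\star$.
\end{lemma}

\begin{proof}
Call the infimum $a$, and write $c(v)=\E[\ell_0(v)|\cY_{-\infty,0}]$. Clearly
$a\ge L^\star$. Choose rules $w_j$ with $\E[\ell_0(w_j)]\le a+2^{-j}$, and
let $v$ be any rule. For $A$ in the algebra $\bigcup_m\cY_{-m,0}$, playing
$v$ on $A$ and $w_j$ off $A$ is again a rule, so its mean loss is at least
$a$. Hence
\[
  \E[\{\ell_0(w_j)-\ell_0(v)\}\one_A]\le2^{-j}.
\]
By the monotone class theorem this holds for all $A\in\cY_{-\infty,0}$. The
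choice $A=\{c(w_j)>c(v)\}$ yields $\E[(c(w_j)-c(v))^+]\le2^{-j}$, and summing
over $j$ shows that $\limsup_jc(w_j)\le c(v)$ a.s. As $v$ was arbitrary,
$\limsup_jc(w_j)\le\essinf_vc(v)$ a.s. Since $|c(w_j)|\le
\E[\Lambda|\cY_{-\infty,0}]$, Fatou's lemma gives
$a=\lim_j\E[c(w_j)]\le L^\star$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every rule satisfies $\E_\infty\ell_0(v)\ge h$ a.s., and $\E[h]=L^\star$ by
Assumption 3. So \eqref{eq:shift} and Lemma~\ref{lem:fatou} give
\begin{equation}
\label{eq:lower}
  \liminf_{t\to\infty}L_t(\bu)\ge L^\star
  \quad\text{a.s.\ for every admissible }\bu.
\end{equation}
By Lemma~\ref{lem:exchange}, there are rules $w_j$, $j\ge1$, with
$\E[\ell_0(w_j)]\le L^\star+2^{-j}$. The variables $\E_\infty\ell_0(w_j)-h$
are nonnegative with summable means, so they tend to zero a.s. Let $w_0$ be a
constant rule, and define the admissible strategy
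\[
  u_k^\star=w_{j(k)}\circ T^k,\qquad
  j(k)=\max\{0\le j\le k:w_j\in\UU_{-k,0}\}.
\]
Each $w_j$ has finite memory, so $j(k)\to\infty$ and
$\E_\infty\ell_0(w_{j(k)})\to h$ a.s. Lemma~\ref{lem:fatou} now gives
$L_t(\bu^\star)\to L^\star$ a.s., and $\bu^\star$ is pathwise optimal by
\eqref{eq:lower}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:mean}}

Put $\tilde v_k=\tilde u_k\circ T^{-k}\in\UU_{-k,0}$ and fix a rule $v$. Once
$k$ is so large that $v\in\UU_{-k,0}$, applying \eqref{eq:meanopt} to
$u=v\circ T^k$ and composing with $T^{-k}$ gives
$\E[\ell_0(\tilde v_k)|\cY_{-k,0}]\le\E[\ell_0(v)|\cY_{-k,0}]+k^{-1}$. By the
additional assumptions,
\[
  \E_\infty\ell_0(\tilde v_k)\le\E_\infty\ell_0(v)+2\gamma_k+k^{-1}
  \quad\text{a.s.}
\]
Letting $k\to\infty$ and taking the essential infimum over $v$, we find that
$\limsup_k\E_\infty\ell_0(\tilde v_k)\le h$ a.s. Lemma~\ref{lem:fatou} yields
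$\limsup_tL_t(\tilde\bu)\le L^\star$ a.s., and both conclusions follow from
\eqref{eq:lower}.\qed

\end{document}
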